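\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Optimal bounds for mappings quasiconformal in the disk]{Optimal bounds for mappings of finite distortion that are quasiconformal in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal modulus of continuity for the inverse of a quasiconformal map of the unit disk that has a planar extension whose distortion is integrable with respect to an arbitrary convex gauge. For exponentially integrable distortion the answer is explicit, and exact up to a multiplicative constant. We also find the critical exponent in the three point condition for extensions with $p$-integrable distortion. It is governed by the universal integral means spectrum.
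\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal map of the unit disk can behave very badly at the boundary, but much less so if it extends to the plane with controlled distortion. This has been studied through cusps, three point conditions and continuity estimates in \cite{GKT,G,GX,HHPS,HH}. Our starting point is the work of Hirviniemi, Hitruhin, Prause and Saksman \cite{HHPS}. We find the optimal form of their bound for the modulus of continuity of the inverse, and we close the gap between the exponents in their three point problem for $p$-integrable distortion.

\subsection{Modulus of continuity for the inverse}
Let $f$ be a planar homeomorphism of finite distortion with $e^{pK_f}\in L^1_{\rm loc}$. In general $f^{-1}$ is not H\"older continuous, see \cite{HK}. If $f$ is also $K$-quasiconformal in $\D$, then \cite[Theorem 3]{HHPS} gives
\begin{equation}\label{old}
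|f(z)-f(w)|\geq c_\varepsilon|z-w|^{2K(1+\varepsilon)}\qquad\text{for all } z,w\in\overline\D \text{ and } \varepsilon>0 .
\end{equation}
Our first result identifies the exact modulus. In particular, \eqref{old} fails for $\varepsilon=0$.

\begin{theorem}\label{th:exp}
Let $K\geq1$ and $p>0$, and set
$$
\omega_{K,p}(t)=t^{2K}\,\Big(\log\frac4t\Big)^{pK^2}\exp\Big(-\pi\sqrt{\frac{K}{2p}\log\frac4t}\;\Big).
$$
If a planar homeomorphism $f$ has $p$-exponentially integrable distortion and is $K$-quasiconformal in $\D$, then for some $c>0$
$$
|f(z)-f(w)|\geq c\,\omega_{K,p}(|z-w|)\qquad\text{for all } z,w\in\overline\D .
$$
Conversely, if this statement holds with a positive function $\widetilde\omega$ in place of $\omega_{K,p}$, even just for $z,w\in\partial\D$, then $\widetilde\omega(t)=O(\omega_{K,p}(t))$ as $t\to0$.
\end{theorem}

This is a special case of a result for all convex integrability conditions. A \emph{gauge} is a convex increasing homeomorphism $\Phi$ of $[0,\infty)$. We take it to be $C^1$, which is no restriction since only its size near infinity matters. Let $\cF(K,\Phi)$ be the class of homeomorphisms $f:\C\to\C$ of finite distortion that are $K$-quasiconformal in $\D$ and satisfy $\Phi(K_f)\in L^1_{\rm loc}$. Define increasing functions $\kappa$ and $\nu$ by
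$$
\kappa(\tau)^2\,\Phi'(\kappa(\tau))=e^{2\tau},\qquad \Phi(\nu(\tau))=e^{2\tau}.
$$
For $L\geq0$, call a measurable function $k$ on $[0,\infty)$ \emph{$L$-admissible} if $k\geq\nu(L)$ and $\int_0^\infty\Phi(k(\tau))e^{-2\tau}d\tau\leq e^{2L}$. Put
$$
Q(m,k)=\int_0^\infty\Big(\frac{m'(\tau)^2}{K}+\frac{4\,m(\tau)^2}{\pi^2k(\tau)}\Big)d\tau
$$
and
\begin{equation}\label{SR}
S(L)=\int_0^L\frac{2K\kappa(\tau)}{K+\kappa(\tau)}\,d\tau,\qquad R(L)=\sup_{m,k}\frac{m(0)^2}{Q(m,k)} .
\end{equation}
The supremum is over $L$-admissible $k$ and locally absolutely continuous $m$ with $m(0)>0$ and $m(\infty)=0$. Finally, let
$$
\omega(t)=\exp\big(-S(L)-R(L)\big),\qquad L=\log(1/t),\quad 0<t\leq1 .
$$

\begin{theorem}\label{th:gen}
Let $K\geq1$ and let $\Phi$ be any gauge.

{\rm(i)} For every $f\in\cF(K,\Phi)$ there is $c\in(0,1/2)$ such that
$$
|f(z)-f(w)|\geq\omega(c|z-w|)\qquad\text{for all } z,w\in\overline\D .
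$$

{\rm(ii)} Let $t_n,t_n'\in(0,1]$ satisfy $t_n'/t_n\to\infty$. Then there is $f\in\cF(K,\Phi)$ such that, for infinitely many $n$, some $z,w\in\partial\D$ satisfy $|z-w|=t_n$ and $|f(z)-f(w)|\leq\omega(t'_n)$.
\end{theorem}

The term $S$ measures compression at scales larger than $|z-w|$. For $K=1$ and constant $\kappa$ its integrand is the known exponent for quasiconformal maps that are conformal in a half-plane, see e.g.\ \cite[Proposition 4.6]{KS}. The term $R$ comes from scales smaller than $|z-w|$, where the map can shrink an arc that joins $z$ to $w$ outside the disk. Maximizing over all distortions with a given integral is the idea behind the conditional modulus of \cite{HHPS}.

It follows that \eqref{old} needs much less than exponential integrability.

\begin{corollary}\label{co:holder}
Let $q=\liminf_{x\to\infty}x^{-1/2}\log\Phi(x)$.

{\rm(a)} The bound \eqref{old} holds for all $f\in\cF(K,\Phi)$ if and only if $q=\infty$.

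{\rm(b)} Every $f\in\cF(K,\Phi)$ has a H\"older continuous inverse on $f(\overline\D)$ if and only if $q>0$.

{\rm(c)} If $\Phi(x)=e^{p\sqrt x}$ for large $x$, then $\omega(t)=t^{2K+K/\beta+o(1)}$, where $\beta>0$ solves $\beta(\beta+1)=Kp^2/\pi^2$.
\end{corollary}

For example, (a) covers the class $\exp(pK_f/(1+\log K_f))\in L^1_{\rm loc}$, for which \cite{HHPS} gives the lower bound $\exp(-\log^c(1/|z-w|))$ for any $c>1$. Contraction under $p$-integrable distortion is the subject of \cite{HH}, which we do not use. Note that by (b), no lower bound of power type holds for all pairs of boundary points in that class.

\subsection{Three point condition}
Let $\Omega$ satisfy the three point condition with control function $Ct^s$, where $0<s<1$. We ask for which $p$ a conformal map $\D\to\Omega$ must extend with $K_f\in L^p_{\rm loc}$. Inward cusps give counterexamples for $p>\frac{s}{1-s}$, see \cite{GKT}, and \cite[Theorem 2]{HHPS} gives counterexamples for $p>\frac{s}{2(1-s)}$. In the positive direction, \cite[Theorem 1.2]{G} states the range $p<\frac{s^2}{2(1-s^2)}$. Its proof uses a modulus estimate that was later corrected in \cite{GX}.

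None of these exponents is the critical one. Recall the universal integral means spectrum
$$
B_b(t)=\sup_f\,\limsup_{r\to1}\frac{\log\int_0^{2\pi}|f'(re^{i\theta})|^t\,d\theta}{\log\frac1{1-r}},
$$
where $f$ runs over the bounded univalent functions in $\D$. It is finite, convex and nonnegative, with $B_b(0)=0$. Hence there is a unique $t_*>0$ with
$$
t_*+B_b(-t_*)=1 .
$$

\begin{theorem}\label{th:3p}
Let $0<s<1$ and $p\geq1$.

{\rm(i)} If $p<\frac{t_*s}{2(1-s)}$, then every conformal map of $\D$ onto a Jordan domain satisfying the three point condition with control function $Ct^s$ has a planar homeomorphic extension with $p$-integrable distortion.

{\rm(ii)} If $p>\frac{t_*s}{2(1-s)}$, then there is such a domain for which no conformal map has such an extension.
\end{theorem}

We have
$$
0.828\ldots=2\sqrt2-2\leq t_*<1 .
$$
The upper bound holds because $B_b(-1)>0$, see \cite[Chapter 8]{P}. The lower bound follows from the inequality $B_b(t)\leq t^2/4$ for $|t|\le2$, proved by Binder, Ivrii, Prause and Smirnov \cite{BIPS} following the solution of Brennan's conjecture \cite{O}. The proof of Theorem \ref{th:3p} uses neither bound. We do not decide the case of the critical $p$ itself.

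\section{Prerequisites}

A sense-preserving homeomorphism $f\in W^{1,1}_{\rm loc}$ has \emph{finite distortion} if $|Df|^2\leq K_fJ_f$ almost everywhere for a finite measurable function $K_f\geq1$, which we take to be the smallest possible. The distortion is \emph{$p$-exponentially integrable} if $e^{pK_f}\in L^1_{\rm loc}$, and \emph{$p$-integrable} if $K_f\in L^p_{\rm loc}$. We refer to \cite{AIM} for the basic theory. A bounded Jordan domain satisfies the \emph{three point condition} with control function $Ct^s$ if any two boundary points $x,y$ are joined by a boundary arc of diameter at most $C|x-y|^s$. The upper half-plane is denoted by $\HH$.

If $K_f\in L^1_{\rm loc}$ and $\rho$ is admissible for a path family $\Gamma$, then the modulus of the image family satisfies
\begin{equation}\label{mod}
M(f(\Gamma))\leq\int K_f\,\rho^2\,dA ,
\end{equation}
see \cite[Section 2]{HHPS}. We also use the following standard facts, in which $u$ is continuous up to the boundary and belongs to $W^{1,2}$.

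\begin{itemize}
\item[(F1)] In a bounded Lipschitz domain $P$, the means of $u$ over two given boundary arcs differ by at most $C\|\nabla u\|_{L^2(P)}$. The constant is invariant under similarities. This follows from the trace and Poincar\'e inequalities.
\item[(F2)] Let $P$ be a disk or a half-disk, and let $u$ vanish on a continuum in $\overline P$ of diameter at least $c\diam P$. Then the mean of $|u|$ over the circular part of $\partial P$ is at most $C(c)\|\nabla u\|_{L^2(P)}$.
\item[(F3)] (Gr\"otzsch) If $u=0$ on a continuum in $B(a,M)$ containing $a$ and $b$, and $u=V$ on $\partial B(a,M)$, then $\int|\nabla u|^2\geq2\pi V^2/\log(4M/|a-b|)$.
\item[(F4)] Let $f$ map $\D$ conformally onto a Jordan domain, and let $z=x+iy$ with $0<y<1/2$. If $I\subset[x-3y,x+3y]$ is an interval with $|I|\geq y/2$, then $\diam f(e^{iI})\gtrsim y|f'(e^{iz})|$; see \cite[Chapter 4]{P}.
\end{itemize}

\section{Modulus of continuity for the inverse}

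\subsection{General estimates}
We begin with the functions in \eqref{SR}. Since $\Phi'$ is nondecreasing, $\kappa$ is locally Lipschitz with $0\leq\kappa'\leq\kappa$. The derivative $S'$ is positive and increases to $2K$. By convexity,
\begin{equation}\label{young}
x\leq\kappa(\tau)+\kappa(\tau)^2e^{-2\tau}\Phi(x)\qquad\text{for } x\geq0,
\end{equation}
and by Fubini's theorem
\begin{equation}\label{budget}
\int_0^\infty\Phi(\kappa(\tau))e^{-2\tau}d\tau=\frac12\int_0^\infty\min\{\Phi'(x),x^{-2}\}\,dx<\infty .
\end{equation}
If $k$ is $L$-admissible and $h\geq0$, then $\Phi^{-1}(e^{2h}\Phi(k))\geq k$ is $(L+h)$-admissible. Thus $R$ is nondecreasing. It follows that $\omega$ is increasing, and that for every $c\in(0,1)$ there is $c'>0$ with $c\,\omega(ct)\geq\omega(c't)$.

The supremum defining $R$ is unchanged if we require $k$ to be bounded and $m$ to be Lipschitz, compactly supported and nonincreasing. To see this, replace $m$ by $(m-\delta)^+$, approximate it in $W^{1,2}$, and take the positive part of its running minimum. Then truncate $k$, using dominated convergence.

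\begin{lemma}\label{le:R}
For every Lipschitz function $\eta$ on $[0,\infty)$ with $\eta(0)=1$,
$$
\frac\pi2\sqrt{K\nu(L)}\leq R(L)\leq\int_0^\infty\Big(K\eta^2+\frac{\pi^2}4\nu(L+\tau)\eta'^2\Big)d\tau+\frac{\pi^2}4\big\|\nu(L+\cdot)\,\eta'^2\big\|_\infty .
$$
In particular, $R(L)\leq C(K)\,\nu(L)$ whenever $\nu(L)\geq1$.
\end{lemma}

\begin{proof}
For the lower bound take $k\equiv\nu(L)$ and $m=e^{-\tau/\ell}$, where $\ell=\frac\pi2\sqrt{\nu(L)/K}$.

For compactly supported $m$ we have $m(0)=-\int(m'\eta+m\eta')$, so
$$
m(0)^2\leq Q(m,k)\int_0^\infty\Big(K\eta^2+\frac{\pi^2}4k\,\eta'^2\Big)d\tau .
$$
Since $\Phi(x)/x$ is nondecreasing, $k\leq\nu(L+\tau)\big(1+\Phi(k)e^{-2L-2\tau}\big)$. This gives the upper bound. For the last claim take $\eta=(1-\tau)^+$ and use $\nu(L+1)\leq e^2\nu(L)$.
\end{proof}

For a function $u$ and a measurable weight $\cK\geq1$ we write
$$
\cE(A)=\frac1{2\pi}\int_A\frac{|\nabla u|^2}{\cK}\,dA .
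$$
In the next two lemmas $x_0\in\R$, and $u\geq0$ is continuous and of class $W^{1,1}$ near $\overline B(x_0,1)$. We assume that $\cK\leq K$ in $\HH$ and that $\int_{B(x_0,1)}\Phi(\cK)\leq I_0$. Constants depend on $K$, $\Phi$ and $I_0$. We denote by $a(x_0,r)$ the mean of $u$ over the upper half of the circle $|\zeta-x_0|=r$.

\begin{lemma}\label{le:outer}
If $r=e^{-L}<1$, then
$$
\big(a(x_0,1)-a(x_0,r)\big)^2\leq\big(S(L)+C\big)\,\cE(\{r<|\zeta-x_0|<1\}).
$$
\end{lemma}

\begin{proof}
Use the coordinates $\zeta=x_0+e^{-\tau+i\theta}$, which preserve the energy. Let $a_+(\tau)$ and $a_-(\tau)$ be the means of $u$ over the upper and lower semicircles. Put
$$
b(\tau)=\min\{1,\tau,L-\tau\}\,\frac{K}{K+\kappa(\tau)},\qquad h=(1-b)a_++b\,a_- .
$$
Then $h=a_+$ at $\tau=0$ and at $\tau=L$. Moreover $|b'|\leq2K/(K+\kappa)$ and $\int_0^L|b'|\leq3$.

Since $|a_+-a_-|\leq\int_{-\pi}^\pi|u_\theta|\,d\theta$, differentiating $h$ gives
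$$
|h(0)-h(L)|\leq\iint\rho\,(u_\tau^2+u_\theta^2)^{1/2}\,d\tau d\theta ,
$$
where $\rho^2=(1-b)^2/\pi^2+b'^2$ in the upper half and $\rho^2=b^2/\pi^2+b'^2$ in the lower half. By Cauchy--Schwarz it remains to show that $2\pi\iint\cK\rho^2\,d\tau d\theta\leq S(L)+C$.

In the upper half we use $\cK\leq K$. In the lower half we use \eqref{young}. There $\kappa\rho\leq C$, so the last term of \eqref{young} contributes at most $CI_0$. What is left is
$$
2\int_0^L\big(K(1-b)^2+\kappa b^2\big)d\tau+2\pi^2\int_0^L(K+\kappa)b'^2\,d\tau .
$$
The first integrand equals $K\kappa/(K+\kappa)$ for $1\leq\tau\leq L-1$, and is at most $2K$ elsewhere. The second integrand is at most $2K|b'|$.
\end{proof}

\begin{lemma}\label{le:inner}
Let $r=e^{-L}<1$, and suppose that $u$ has a zero on every circle with centre $x_0$ and radius at most $r$. Then
$$
a(x_0,r)^2\leq2\big(R(L+C)+C\big)\,\cE(B(x_0,r)).
$$
\end{lemma}

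\begin{proof}
Write $\zeta=x_0+re^{-\tau+i\theta}$. Let $m(\tau)$ be the mean of $u$ over the upper semicircle, so that $m(\infty)=u(x_0)=0$. Let $k_0(\tau)$ be the mean of $\cK$ over the lower semicircle. By Jensen's inequality, $\int_0^\infty\Phi(k_0)e^{-2\tau}d\tau\leq I_0e^{2L}/\pi$. Hence $k=\max\{k_0,\nu(L')\}$ is $L'$-admissible for $L'=L+C$, and we may take $C$ so large that $\nu(L')\geq1$.

On each circle $u$ takes both the value $0$ and the value $m(\tau)$. So for almost every $\tau$,
$$
4m^2\leq\Big(\int_{-\pi}^\pi|u_\theta|\,d\theta\Big)^2\leq\pi(K+k)\int_{-\pi}^\pi\frac{u_\theta^2}{\cK}\,d\theta,
\qquad \frac{\pi m'^2}{K}\leq\int_0^\pi\frac{u_\tau^2}{\cK}\,d\theta .
$$
As $K+k\leq(1+K/\nu(L'))k$, we obtain
$$
Q(m,k)\leq2\big(1+K/\nu(L')\big)\,\cE(B(x_0,r)).
$$
The claim follows from $m(0)^2\leq R(L')Q(m,k)$ and $R(L')\leq C\nu(L')$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gen}(i)}
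By compactness we need only consider pairs of nearby points. On compact subsets of $\D$ we have $|f(z)-f(w)|\gtrsim|z-w|^K$, which suffices because $S(L)\geq KL-C$. Near the circle we pass to $F(\zeta)=f(e^{i\zeta})$, which is injective on disks of radius $3$. So let $z,w\in\overline\HH$ have imaginary parts at most $1/100$, and let $d=|z-w|=e^{-L}$ be small.

There is $r_0>0$, depending only on $f$, such that $|F(\zeta)-F(z)|\geq r_0$ for $1/2\leq|\zeta-z|\leq2$. For small $d$ we have $d':=|F(z)-F(w)|<r_0$, and the segment $[F(z),F(w)]$ is the image of an arc $E\subset B(z,1/100)$ from $z$ to $w$. Put $N=\log(r_0/d')$. It is enough to prove
\begin{equation}\label{goal}
N\leq S(L+C)+R(L+C)+C .
\end{equation}

On $B(z,2)$ take $\cK=K_F$ and
$$
u=\min\big\{N,\ \log^+(|F-F(z)|/d')\big\}.
$$
Then $u=0$ on $E$, and $a(x_0,1)=N$ for every real $x_0$ with $|x_0-z|\leq1/2$. The chain rule and the area inequality give
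$$
\cE(B(z,2))\leq\frac1{2\pi}\int_{d'<|F-F(z)|<r_0}\frac{J_F}{|F-F(z)|^2}\,dA\leq N .
$$
Suppose that $N=\sum\alpha_i$, where $\alpha_i^2\leq c_i\,\cE(A_i)$ for disjoint sets $A_i\subset B(z,2)$. Then Cauchy--Schwarz gives $N^2\leq N\sum c_i$, that is,
\begin{equation}\label{series}
N\leq\sum c_i .
\end{equation}

\emph{Case 1: every subarc of $E$ contained in $\overline\HH$ has diameter less than $d/4$.} Then $E$ contains real points $x_1,x_2$ within distance $d/4$ of $z$ and $w$, respectively. Let $x_0$ be their midpoint and $\delta=|x_1-x_2|\in[d/2,2d]$. With $a_j=a(x_j,\delta/4)$ we write
$$
N=\big[a(x_0,1)-a(x_0,\delta)\big]+\Big[a(x_0,\delta)-\frac{a_1+a_2}2\Big]+\frac{a_1}2+\frac{a_2}2 .
$$
Lemma \ref{le:outer} applies to the first term. To the second we apply (F1) in the half-disk $\HH\cap B(x_0,\delta)$ with the disks $\overline B(x_j,\delta/4)$ removed. Lemma \ref{le:inner} applies to each of the last two terms, and gives $c_i=\frac12R(L+C)+C$. Now \eqref{series} yields \eqref{goal}.

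\emph{Case 2: some subarc of $E$ in $\overline\HH$ has diameter at least $d/4$.} Pick a point $\zeta_0=x_0+iy$ on it. If $y\leq2d$, then (F2) gives $a(x_0,4d)^2\leq C\cE(B(x_0,4d))$. Together with Lemma \ref{le:outer} and \eqref{series}, this gives $N\leq S(L)+C$.

If $y>2d$, let $\mu_1$ and $\mu_2$ be the means of $u$ over the circles about $\zeta_0$ of radii $d$ and $y/2$. We write
$$
N=[a(x_0,1)-a(x_0,4y)]+[a(x_0,4y)-\mu_2]+[\mu_2-\mu_1]+\mu_1 .
$$
Apply Lemma \ref{le:outer} to the first term, (F1) to the second and (F2) to the last. For the third, radial integration gives $c_i=K\log(y/2d)$. Hence
$$
N\leq S(\log(1/y))+K\log(y/d)+C\leq S(L)+C,
$$
because $S'(\tau)\geq K$ for large $\tau$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{th:gen}(ii)}
We first build a function and a weight for which Case 1 above is an equality up to a bounded error. The map will then be chosen to stretch in the direction of the gradient of this function.

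\begin{lemma}\label{le:block}
Let $x_0\in\R$, $d=e^{-L}<r=e^{-L_0}<1$ and $0\leq A\leq L$. Assume that $\kappa(L_0)\geq1$ and $\nu(L-A)\geq1$. On $B=B(x_0,r)$ there are a bounded weight $\cK\geq1$, equal to $K$ in $\HH$, and a Lipschitz function $u$ with the following properties. The function $u$ vanishes on an arc joining $x_0-d/2$ to $x_0+d/2$, it equals a constant $V>0$ on $\partial B$, and
\begin{gather}
\int_{B\setminus\HH}\Phi(\cK)\,dA\leq\pi\int_{L_0}^\infty\Phi(\kappa(\tau))e^{-2\tau}d\tau+Ce^{-2A},\label{b1}\\
V^2/\cE(B)\geq S(L)-S(L_0)+R(L-A)-C .\label{b2}
\end{gather}
Here $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Assume $x_0=0$, and put $L'=L-A$ and $R=R(L')$. Choose a bounded $L'$-admissible $k$ and a nonincreasing, compactly supported Lipschitz function $m$ with $m(0)=R$ and $Q(m,k)\leq R+1$. Let $T>1$ be an absolute constant, to be fixed below. Split $Q(m,k)=Q_1+Q_2$ into the integrals over $[0,T]$ and $[T,\infty)$. Let $E$ be the polygonal arc with successive vertices $-\frac d2$, $-\frac d2(1+i)$, $\frac d2(1-i)$, $\frac d2$. We define $u$, and $\cK$ below the real axis, in three regions.

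\emph{The disks $B(\pm d/2,d/4)$.} Write $\zeta=\pm\frac d2+\frac d4e^{-\tau+i\theta}$. For $0\leq\theta\leq\pi$ let $u=m(T+\tau)$. For $-\pi\leq\theta\leq0$ let
$$
u=m(T+\tau)\,|1+2\theta/\pi|,\qquad \cK=k(T+\tau).
$$
The two disks together have energy at most $(1+K/\nu(L'))Q_2$. By Lemma \ref{le:R} this is at most $Q_2+C$.

\emph{The rest of $B(0,d)$.} Above the axis let $u=m(T)$. Below it let $\cK=\nu(L'+T)$ and $u=m(T)u_0(\zeta/d)$. Here $u_0$ is a fixed Lipschitz function, chosen so that $u$ is continuous, vanishes on $E$ and equals $m(T)$ on $|\zeta|=d$. The energy of this region is $C_0\,m(T)^2/\nu(L'+T)$ with an absolute constant $C_0$. We fix $T=1+\pi^2C_0/4$.

\emph{The annulus $d<|\zeta|<r$.} With $\tau=\log(1/|\zeta|)$, let $u=m(T)+S(L)-S(\tau)$, and let $\cK=\kappa(\tau)$ below the axis. Since $1/K+1/\kappa=2/S'$, the energy equals $S_0:=S(L)-S(L_0)$.

The first two regions contribute at most $Cd^2e^{2L'+2T}=Ce^{2T}e^{-2A}$ to the left side of \eqref{b1}. Thus \eqref{b1} holds.

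By admissibility, the set of $\tau\in[0,T]$ with $k(\tau)>\nu(L'+T)$ has measure at most $1$. With $\Delta=R-m(T)$ we therefore get
$$
Q_1\geq\frac{\Delta^2}{KT}+\frac{4(T-1)}{\pi^2}\,\frac{m(T)^2}{\nu(L'+T)}\geq2\Delta-KT+C_0\frac{m(T)^2}{\nu(L'+T)} .
$$
Adding the three energies gives $\cE(B)\leq S_0+R-2\Delta+C$, while $V=S_0+R-\Delta$. Hence $V^2/\cE(B)\geq2V-\cE(B)\geq S_0+R-C$.
\end{proof}

For $j\geq1$ we apply the lemma with $x_0=4^{-j}$, $A=j$ and a radius $r_j\leq4^{-j-1}$. By \eqref{budget} we can take $r_j$ so small that $\kappa(L_0)\geq1$ and the integral on the right of \eqref{b1} is at most $2^{-j}$.

Next, define $d=e^{-L}$ by $2\sin(d/2)=t_n$, and put $L^*=\log(1/t'_n)$. As $n\to\infty$ we have $L-L^*\to\infty$. We choose $n=n_j>n_{j-1}$ so large that the lemma applies and
\begin{equation}\label{choice}
L-j\geq L^*,\qquad S(L)-S(L_0)\geq S(L^*)+j .
\end{equation}
This produces disjoint disks $B_j$, each carrying a function $u$ and a weight $\cK$. Set
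$$
\mu=\frac{\cK-1}{\cK+1}\,\frac{u_{\bar\zeta}}{u_\zeta}
$$
at the points of $\bigcup B_j$ where $\nabla u\neq0$. Transfer this Beltrami coefficient to the $z$-plane by $z=e^{i\zeta}$, and extend it by zero.

On compact subsets of $\widehat\C\setminus\{1\}$ the modulus of the coefficient is bounded away from $1$. It therefore makes $\widehat\C\setminus\{1\}$ a simply connected Riemann surface. This surface is parabolic, because $\mu=0$ on all the annuli $2\cdot4^{-j}<|\zeta|<3\cdot4^{-j}$. Uniformization gives a homeomorphism $f$ of the sphere that fixes $\infty$ and is locally quasiconformal off the point $1$, with the given coefficient.

The map $f$ is $K$-quasiconformal in $\D$, and $\Phi(K_f)\in L^1_{\rm loc}$ by \eqref{b1}. In particular $K_f\in L^1_{\rm loc}$, so $|Df|\leq(K_fJ_f)^{1/2}$ is locally integrable and $f\in W^{1,1}_{\rm loc}(\C)$. Thus $f\in\cF(K,\Phi)$.

The map $F(\zeta)=f(e^{i\zeta})$ is quasiconformal in $B_j$. Where $\nabla u\neq0$, it has distortion $\cK$ and its maximal stretching is in the direction of $\nabla u$. Consequently
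$$
\int_{F(B_j)}|\nabla(u\circ F^{-1})|^2\,dA=2\pi\,\cE(B_j).
$$
The sets $F(B_j)$ are uniformly bounded. Extend $u\circ F^{-1}$ by the constant $V$ and apply (F3). For $z,w=e^{i(x_0\pm d/2)}$, which satisfy $|z-w|=t_{n_j}$, we obtain from \eqref{b2} and \eqref{choice} that
$$
\log\frac1{|f(z)-f(w)|}\geq\frac{V^2}{\cE(B_j)}-C\geq S(L^*)+R(L^*)+j-C' .
$$
The constants do not depend on $j$. So $|f(z)-f(w)|\leq\omega(t'_{n_j})$ for all large $j$. \qed

\subsection{Proof of Theorem \ref{th:exp}}
Let $\Phi(x)=e^{px}-1$. Then $\kappa(\tau)=2\tau/p+O(\log\tau)$, so $S'(\tau)=2K-pK^2/\tau+O(\tau^{-2}\log\tau)$. Hence
$$
S(L)=2KL-pK^2\log L+O(1).
$$
Also $\nu(L)=2L/p+O(1)$ and $\nu(L+\tau)\leq\nu(L)+2\tau/p$. In Lemma \ref{le:R} take $\eta=e^{-\tau/\ell}$ with $\ell=\frac\pi2\sqrt{\nu(L)/K}$. The integral is then at most $K\ell+\pi^2/(8p)$ and the last term is bounded, while the lower bound equals $K\ell$. Therefore
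$$
R(L)=\pi\sqrt{KL/(2p)}+O(1).
$$
Thus $\omega\approx\omega_{K,p}$. This function is doubling, so the lower bound follows from Theorem \ref{th:gen}(i).

Conversely, suppose that $\widetilde\omega(t_n)/\omega(t_n)\to\infty$ for some $t_n\to0$. By doubling we can choose $t'_n$ with $t'_n/t_n\to\infty$ and $\omega(t'_n)=o(\widetilde\omega(t_n))$. The map given by Theorem \ref{th:gen}(ii) then violates the bound with $\widetilde\omega$, whatever the constant. \qed

\subsection{Proof of Corollary \ref{co:holder}}
We have $S(L)=(2K+o(1))L$. Use Theorem \ref{th:gen}, with $t'_n=e^{-L_n}$ and $t_n=t'_n/L_n$ in part (ii). It shows that the property in (a) is equivalent to $R(L)=o(L)$, and the property in (b) to $R(L)=O(L)$.

For $0<\varepsilon\leq1$ and large $L$, Lemma \ref{le:R} with $\eta=(1-\tau/(\varepsilon L))^+$ gives
$$
\sqrt{\nu(L)}\leq R(L)\leq K\varepsilon L+\frac{\pi^2\nu(2L)}{2\varepsilon L}.
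$$
Since $\limsup\nu(L)/L^2=4/q^2$, this proves (a) and (b).

In (c) we have $\nu(L)=4L^2/p^2$ for large $L$. Lemma \ref{le:R} with $\eta=(1+\tau/L)^{-\beta-1}$ gives $R(L)\leq KL/\beta+O(1)$. For the reverse inequality, fix $\varepsilon\in(0,1)$ and take
$$
m=(1+\tau/L)^{-\beta},\qquad k=\max\big\{\nu(L),\ \nu((1-\varepsilon)(L+\tau))\big\}.
$$
For large $L$ this $k$ is $L$-admissible, and $Q(m,k)\leq(1-\varepsilon)^{-2}\beta/(KL)$. \qed

\section{Three point property}

\subsection{Proof of Theorem \ref{th:3p}(i)}
We need an extension of the welding whose distortion grows only logarithmically with its compression. As in \cite{AIMO}, we extend the inverse map. We use the heat kernel extension of Fefferman, Kenig and Pipher \cite{FKP}, modified by a slowly varying factor that keeps the Jacobian from degenerating.

\begin{lemma}\label{le:ext}
Let $0<\varepsilon\leq1$, and let $\phi$ be an increasing homeomorphism of $\R$ that commutes with $x\mapsto x+2\pi$. Then $\phi$ extends to a homeomorphism $H$ of $\overline\HH$ that commutes with $z\mapsto z+2\pi$, is a diffeomorphism of $\HH$, and has the following property. For every $z=x+iy$ with $0<y<1/2$ there is an interval $I\subset[x-3y,x+3y]$ with $|I|\geq y/2$ and
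$$
K_H(z)\leq C\log^4(1/y)\,\log^{1+\varepsilon}\big(e+1/|\phi(I)|\big).
$$
\end{lemma}

\begin{proof}
Let $\psi=\phi^{-1}$ and $g(\xi)=(2\pi)^{-1/2}e^{-\xi^2/2}$. For $u+iv\in\HH$ put $\Psi(\xi)=\psi(u+v\xi)$ and
$$
X=\int_\R\Psi g\,d\xi,\qquad Y=\int_\R g\,d\Psi=\int_\R\xi\,\Psi g\,d\xi,\qquad G=X+i\sigma(v)Y,
$$
where $\sigma(v)=1+\log^{-\varepsilon}(e+1/v)\in(1,2)$. Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure $g\,d\Psi/Y$. Differentiation gives
$$
DG=\frac Yv\begin{pmatrix}1&\langle\xi\rangle\\ \sigma\langle\xi\rangle&\sigma\langle\xi^2\rangle+v\sigma'\end{pmatrix},
$$
and the matrix on the right has determinant at least $v\sigma'>0$.

Since $\psi(t)-t$ is bounded and uniformly continuous, $X=u+O(1)$ and $Y=v+O(1)$, and $G$ extends continuously to $\R$ with values $\psi$. So $G$ is a proper local diffeomorphism of $\HH$, hence a diffeomorphism, and it is a homeomorphism of $\overline\HH$. Let $H=G^{-1}$.

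Suppose that $G(u+iv)=x+iy$ with $y<1/2$. Then $y/2\leq Y\leq y$ and $v\leq C$. By Jensen's inequality,
$$
\exp\big(\langle\xi^2\rangle/4\big)\leq Y^{-1}\int e^{-\xi^2/4}\,d\Psi\leq C/Y .
$$
Thus $\langle\xi^2\rangle\lesssim\log(1/y)$, and
\begin{equation}\label{KH}
K_H(x+iy)\lesssim\frac{(1+\langle\xi^2\rangle)^2}{v\sigma'(v)}\lesssim\log^2(1/y)\,\log^{1+\varepsilon}(e+1/v).
\end{equation}

Let $T^2=2\langle\xi^2\rangle$. By Chebyshev's inequality $\int_{-T}^Tg\,d\Psi\geq Y/2$, so $\Psi(T)-\Psi(-T)\geq Y$. Choose an interval $I\subset[\Psi(-T),\Psi(T)]$ of length $Y$ that contains $\Psi(0)$. Since $\int_{|\xi|}^\infty g\leq2g(\xi)$, integration by parts gives $|X-\Psi(0)|\leq2Y$. Hence $I\subset[x-3y,x+3y]$. Finally $|\phi(I)|\leq2Tv$, and we insert the resulting bound for $1/v$ in \eqref{KH}.
\end{proof}

Now let $f:\D\to\Omega$ be as in the theorem. Let $f^*$ map the exterior of $\D$ conformally onto the exterior of $\Omega$, fixing $\infty$. Define $\phi$ by $f(e^{ix})=f^*(e^{i\phi(x)})$. We claim that for every interval $I$,
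\begin{equation}\label{harm}
\log\big(e+1/|\phi(I)|\big)\lesssim r^{2-2/s},\qquad\text{where } r=\diam f(e^{iI}).
\end{equation}

We may assume that $|\phi(I)|<1/10$. Consider the circular crosscuts of $\C\setminus\overline\D$ centred at the midpoint of $e^{i\phi(I)}$, with radii between $|\phi(I)|$ and $1$. Their images under $f^*$ form a family of modulus at least $\frac1{2\pi}\log(1/|\phi(I)|)$.

Let $a_1,a_2$ be the endpoints of one of these images, and fix $b\in f(e^{iI})$. One arc of $\partial\Omega$ between $a_1$ and $a_2$ contains $f(e^{iI})$. The other contains the $f^*$-image of a half circle, whose diameter is bounded below. So both arcs have diameter $\gtrsim r+|a_1-b|$, and the three point condition gives $|a_1-a_2|\gtrsim(r+|a_1-b|)^{1/s}$. Therefore $\rho(\zeta)=C(r+|\zeta-b|)^{-1/s}$ is admissible for the family. As $\int_\C\rho^2\lesssim r^{2-2/s}$, we obtain \eqref{harm}.

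Choose $\varepsilon\in(0,1]$ so that $t=2p(1+\varepsilon)(1-s)/s<t_*$, and take $H$ from Lemma \ref{le:ext}. Extend $f$ to a homeomorphism of $\C$ by
$$
f(e^{i\bar z})=f^*\big(e^{i\overline{H(z)}}\big),\qquad z\in\HH .
$$
The extension is a diffeomorphism off the unit circle. By the lemma, \eqref{harm} and (F4),
$$
K_f(e^{i\bar z})^p\lesssim\log^{4p}(1/y)\;y^{-t}\,|f'(e^{iz})|^{-t},\qquad 0<y<1/2 .
$$
Since $t+B_b(-t)<1$, the right side is integrable over $(0,2\pi)\times(0,1/2)$. So $K_f\in L^p_{\rm loc}$. As $p\geq1$, also $|Df|\leq(K_fJ_f)^{1/2}$ is locally integrable. Since $f$ is continuous across the circle, $f\in W^{1,1}_{\rm loc}(\C)$. \qed

\subsection{Proof of Theorem \ref{th:3p}(ii)}
The example in \cite{HHPS} has a single winding tunnel. We attach many such tunnels to a fractal quasicircle. The quasicircle comes from the conformal snowflake construction of Beliaev and Smirnov \cite{BS}, a form of the fractal approximation in \cite{M}. We prove the version that we need.

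\begin{lemma}\label{le:snow}
Let $t>t_*$. There are an integer $N\geq2$, a number $q>1$ and a quasiconformal map $F$ of $\C$, conformal in $\HH$, with the following property. For every $N$-adic interval $J\subset[0,1]$ there is $c_J>0$ such that, for all large $n$,
$$
\sum_I|I|^2\,(\diam F(I))^{-t}\geq c_J\,q^n ,
$$
where the sum is over the $N$-adic intervals $I\subset J$ of length $N^{-n}$.
\end{lemma}

\begin{proof}
Fix $\beta$ with $1-t<\beta<B_b(-t)$. Choose a univalent $f_0:\D\to\D$ with $f_0(0)=0$ for which the integral means of $|f_0'|^{-t}$ have growth exponent greater than $\beta$. Its lift $\varphi(z)=\frac1{2\pi i}\log f_0(e^{2\pi iz})$ is univalent in $\HH$ and commutes with $z\mapsto z+1$. It satisfies $0<\Im\varphi(z)\leq\Im z+C$, and
$$
\int_0^1|\varphi'(x+i/N)|^{-t}dx\geq N^\beta
$$
for arbitrarily large integers $N$.

For such an $N$ let $U_n=\{\Im z>-N^{-n}/2\}$. Put $P(z)=\varphi(z+i/N)$ on $\overline{U_1}$, and $P(z)=z$ outside $U_0$. Since $P(\partial U_1)$ is a smooth periodic curve in $\HH$, we can complete $P$ to a quasiconformal map of $\C$ that commutes with $z\mapsto z+1$. For $\theta_n\in[0,1]$, to be chosen, set
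$$
P_n(z)=N^{-n}\big(P(N^nz+\theta_n)-\theta_n\big),\qquad F_0=\mathrm{id},\qquad F_{n+1}=F_n\circ P_n .
$$
The map $P_n$ is the identity outside $U_n$, and it maps $U_{n+1}$ conformally into $\HH$. By induction, $F_n$ is conformal in $U_n$ and its maximal dilatation is at most that of $P$.

Let $M_n=\int_0^1|F_n'(x)|^{-t}dx$. By periodicity, the average of $M_{n+1}$ over $\theta_n\in[0,1]$ equals
$$
\int_0^1|P'(\theta)|^{-t}\int_0^1\big|F_n'\big(x+iN^{-n}\Im P(\theta)\big)\big|^{-t}\,dx\,d\theta .
$$
By Koebe's theorem in $U_n$, the inner integral is at least $cM_n$, with $c$ independent of $n$ and $N$. We fix $N$ so large that $q=cN^{\beta+t-1}>1$. We then choose the $\theta_n$ successively so that $M_n\geq(cN^\beta)^n$.

Let $F$ be a subsequential limit of the $F_n$. It is quasiconformal, it is conformal in $\HH$, and it equals $F_n$ outside $U_n$. If $|I|=N^{-n}$, then $F$ and $F_n$ agree on $I-iN^{-n}$. Quasisymmetry and Koebe's theorem therefore give
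$$
\diam F(I)\approx\diam F_n(I)\approx|I|\,|F_n'(x)|\qquad\text{for } x\in I .
$$
So for $J=[0,1]$ the sum is comparable to $N^{n(t-1)}M_n\geq q^n$.

If $|J|=N^{-m}$, note that $F_m^{-1}\circ F$ commutes with $z\mapsto z+N^{-m}$ and maps $\R$ into $\overline\HH$, where $F_m$ is locally bi-Lipschitz. Hence the sums for the different intervals $J$ of this length are comparable, uniformly in $n$.
\end{proof}

\emph{The domain.} Apply the lemma with $t=2p(1-s)/s>t_*$. Fix $N$-adic intervals $J_k\subset(0,1)$ tending to $0$ whose concentric triples $3J_k$ are disjoint. Large integers $n_k$ will be chosen at the end. Let $\mathcal I_k$ be the family of $N$-adic intervals $I\subset J_k$ of length $N^{-n_k}$. For $I\in\mathcal I_k$ put
$$
r_I=\diam F(I),\qquad \lambda_I=\lceil r_I^{1-1/s}\rceil .
$$
We may assume that $|I|\leq1/4$ and $r_I\leq1$.

Over the middle third of $I$ stack three closed squares of side $|I|/3$. Keep the top and bottom squares. Divide the middle one into $(2\lambda_I+1)^2$ equal square cells and keep its even rows. In each odd row keep only one end cell, alternately the left one and the right one. The result is a closed Jordan polygon $W_I$, in which a winding tunnel joins the bottom square to the top square. Let
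$$
D=\big((-1,2)\times(0,1)\big)\setminus\bigcup_k\bigcup_{I\in\mathcal I_k}W_I,\qquad\Omega=F(D).
$$
The polygons accumulate only at $0$, so these are Jordan domains.

\emph{The three point condition.} Two points $x,y\in\partial D$ are joined by a boundary arc of diameter $\lesssim|x-y|$ in each of the following cases.
\begin{itemize}
\item They do not lie on the same $W_I$. Indeed, $W_I$ has diameter comparable to the length of its base, and it is at distance at least $|I|/3$ from the other polygons.
\item They lie on the same $W_I$, and one of them has height less than $|I|/5$. Then either $|x-y|\geq|I|/10$, or both lie on one side of the bottom square.
\item They lie on the same $W_I$, and $|x-y|$ is less than the side of a cell. Then they lie on equal or consecutive grid edges.
\end{itemize}
In these cases quasisymmetry gives a linear bound for the image arc as well.

In the remaining case $x,y\in I\times[|I|/5,|I|]$ and $|x-y|\gtrsim|I|/\lambda_I$. Koebe's theorem and quasisymmetry then give $|F(x)-F(y)|\gtrsim r_I/\lambda_I\gtrsim r_I^{1/s}$, whereas $\diam F(W_I)\lesssim r_I$. Thus $\Omega$ satisfies the three point condition with control function $Ct^s$.

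\emph{Failure of extension.} For $I\in\mathcal I_k$, the domain $D$ contains the interiors of the rectangles $3J_k\times(|I|,1)$ and $(-1,2)\times(1/2,1)$. Hence the top side of $W_I$ has harmonic measure at least $c_k|I|$ in $D$, seen from $3i/4$. Here $c_k\in(0,1)$ depends only on $J_k$.

Suppose that a conformal map $f:\D\to\Omega$ has an extension with $K_f\in L^p_{\rm loc}$. The conformal map $f^{-1}\circ F:D\to\D$ sends the top side of $W_I$ onto an arc, and this arc contains a subarc $A_I$ of length
$$
a=c_f\,c_kN^{-n_k}.
$$
Here $c_f\in(0,1)$ depends only on $f$. Let $\xi_I$ be the midpoint of $A_I$, and let $\rho_I(z)=(a+|z-\xi_I|)^{-1}$.

Consider the vertical segments that cross an even row of the tunnel of $W_I$ outside its two end cells. They form a family of modulus at least $\lambda_I^2$. Under $f^{-1}\circ F$ they become crosscuts of $\C\setminus\overline\D$ that separate $A_I$ from $\infty$, and they all lie in a fixed disk $B$. Each crosscut meets the outward radial ray from $\xi_I$ at some point $b$, and it ends on $\partial\D\setminus A_I$, at distance $\gtrsim a+|b-\xi_I|$ from $b$. So $C\rho_I\chi_B$ is admissible for these crosscuts.

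The quasiconformality of $F$, the modulus inequality \eqref{mod} and H\"older's inequality now give
$$
r_I^{-t}\leq\lambda_I^{2p}\lesssim\Big(\int_BK_f\,\rho_I^2\,dA\Big)^p\lesssim\log^{p-1}(1/a)\int_BK_f^p\,\rho_I^2\,dA .
$$
The arcs $A_I$ are disjoint, so $\sum_{I\in\mathcal I_k}\rho_I^2\lesssim a^{-2}$ everywhere. Summing over $\mathcal I_k$ and using Lemma \ref{le:snow}, we obtain
\begin{equation}\label{contra}
c_k^2\,c_{J_k}\,q^{n_k}\leq C_f\log^{p-1}\frac{N^{n_k}}{c_f\,c_k}\qquad\text{for all } k .
\end{equation}
The numbers $c_k$ and $c_{J_k}$ do not depend on the sequence $(n_k)$. We can therefore choose $n_k$ in the construction so that the left side of \eqref{contra} exceeds $k\log^{p-1}(kN^{n_k}/c_k)$. Then \eqref{contra} fails for large $k$, whatever $f$ is. \qed

\end{document}
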